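# No fixed number of messages is optimal in zero-error Slepian–Wolf coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice must convey her input, without error, to Bob, who has correlated side information. Let $C_m$ be the worst-case number of bits needed with $m$ messages. Whether some fixed number of messages is asymptotically optimal is a question going back to Orlitsky's work of 1990–91. We show that none is: for every $m\ge2$ there are sources with $C_m\ge(2-o(1))C_{m+1}$. We also show that $2K+2$ messages always suffice with $(2+1/K+o(1))C_\infty$ bits, so the worst-case penalty for using $m$ messages tends to exactly $2$ as $m$ grows. Finally, we improve Orlitsky's factor $4$ for two messages to $11/3$, and we raise the lower bound for two and three messages from $2$ to $7/2$.

## 1. The problem and the results

A *source* is a finite set $X$ together with a family $\mathcal A$ of subsets of $X$. Bob holds $A\in\mathcal A$, the set of values compatible with his side information. Alice holds $x\in A$, and Bob must learn $x$.

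They use a deterministic binary protocol tree [6]. A *message* is a maximal run of bits sent by one party. The *cost* is the worst-case total number of bits sent by both parties. Let $C_m$ be the least cost with at most $m$ messages, and let $C_\infty$ be the least cost without restriction. Define

$$\rho_m=\lim_{N\to\infty}\ \sup\{C_m/C_\infty:\ \text{sources with } C_\infty\ge N\}.$$

Thus $m$ messages are asymptotically optimal if $\rho_m=1$.

### Previous results

- Orlitsky proved $C_2\le4C_\infty+3$ [1] and $\rho_2\ge2$ [2].
- Naor, Orlitsky and Shor proved $\rho_4\le3$ [3].
- Zhang and Xia proved $\rho_3\ge2$ [4]. Ahlswede, Cai and Zhang gave a simpler example showing that three messages are not optimal [5].

This work left open whether $\rho_m=1$ for some $m$. In related settings a fixed number of messages is asymptotically optimal: four in the average case [9], and three for balanced sources [10]. To our knowledge, nothing better than $1\le\rho_m\le3$ was known for any $m\ge4$.

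### New results

Logarithms are binary, implied constants are absolute, and $n$ is always larger than a suitable absolute constant.

**Theorem 1.** For $2\le m\le n$ there is a source with
$$n\le C_\infty\le C_{m+1}\le n+O(m\log n),\qquad C_m\ge 2n-O(m\log n).$$

**Theorem 2.** If $C_\infty\le n$ and $1\le K\le n$, then
$$C_{2K+2}\le(2+1/K)\,n+O(K\log n).$$

**Theorem 3.** If $C_\infty\le n$, then $C_2\le \frac{11}{3}n+O(\log n)$.

**Theorem 4.** There is a source with $n\le C_\infty\le C_4\le n+O(\log n)$ and $C_3\ge\frac72n-O(\log n)$.

| Ratio | Previously | This paper |
|---|---|---|
| $\rho_2,\ \rho_3$ | $[2,\,4]$ | $[7/2,\ 11/3]$ |
| $\rho_4,\ \rho_5$ | $[1,\,3]$ | $[2,\,3]$ |
| $\rho_m$ for $m\ge6$ | $[1,\,3]$ | $[2,\ 2+1/(\lfloor m/2\rfloor-1)]$ |
| $\lim_{m\to\infty}\rho_m$ | $[1,\,3]$ | exactly $2$ |

Theorems 1 and 2 also cover a growing number of messages. If $m\to\infty$ and $m=o(n/\log n)$, the largest value of $C_m$ among sources with $C_\infty\le n$ is $(2+o(1))n$.

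### Method

The starting point is Merhav's treatment of Slepian–Wolf coding for individual sequences [7]. There, the code length of a reference machine, the Lempel–Ziv compressor, replaces a probability model. Counting codewords bounds the number of competing sequences, and random binning separates them. Each type of confusion is controlled by its own complexity measure. Following Draper [8], the bins are refined incrementally using feedback.

We take the reference machine to be *the optimal interactive protocol itself*. The length of a transcript splits into Bob's part and Alice's part, and we apply Kraft's inequality to each part separately. This shows that inputs which need long descriptions are few (Lemma 4). Binning each level separately then gives Theorems 2 and 3. Theorem 1 uses the same accounting adversarially, by assigning Shannon code lengths to Bob's possible messages.

We also use perfect hashing, as in [1, 3, 11], and the entropy argument familiar from round elimination [12]. The proofs rely only on textbook inequalities.

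**A remark on conventions.** In Orlitsky's formalization, a message need only be self-delimiting given the receiver's input. All four theorems hold there too. Prefixing each message with its length turns such a protocol of cost $C$ into a protocol tree of cost $C+O(m\log C)$, which transfers the lower bounds. The upper bounds use the given protocol only through Lemma 4, whose proof applies unchanged.

## 2. Three tools

For nonempty $F\subseteq X$, write $\delta(F)=\log(|X|/|F|)$.

**Lemma 1.** Let $X=\Sigma^D\times X'$ and let $x$ be uniform on $F\subseteq X$. Then one of the $D$ entries $x_i$ is within total variation distance $\sqrt{\delta(F)/D}$ of uniform. If that distance is at most $1/4$, then at least half of the values in $\Sigma$ have probability at least $1/(2|\Sigma|)$.

*Proof.* Subadditivity of entropy gives $\sum_i(\log|\Sigma|-H(x_i))\le\delta(F)$. Apply Pinsker's inequality to the smallest term. If the last assertion failed, the values of small probability would together be missing more than $1/4$ of the mass. ∎

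For a function $f$ on a finite set $V$, define
$$\operatorname{loss}(f,V)=|V|-|f(V)|,\qquad \operatorname{over}_T(f,V)=\sum_b\big(|V\cap f^{-1}(b)|-T\big)_+ .$$
We use three immediate facts. Passing to a subset of $V$ does not increase the loss. At most $2\operatorname{loss}(f,V)$ elements lie in fibres of size greater than one. Refining the fibres of $f$ does not increase $\operatorname{over}_T$.

**Lemma 2.** Let $f$ be a random function on $V$.

(a) Order $V$. Suppose that, conditionally on the earlier values, the $j$-th value repeats one of them with probability at most $p_j$. Then $\mathbb E\,2^{\operatorname{loss}(f,V)}\le4^{\sum_j p_j}$.

(b) Suppose the values are independent and uniform on a set of size $R$, and $T\ge2|V|/R+\log R+1$. Then $\mathbb E\,2^{\operatorname{over}_T(f,V)}\le2$.

*Proof.* In (a), the expectation is at most $\prod_j(1+p_j)$.

In (b), the overflow is the maximum of $|f^{-1}(I)|-T|I|$ over all sets $I$ of values. Hence the expectation is at most
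$$\sum_I2^{-T|I|}(1+|I|/R)^{|V|}\le\big(1+2^{-T}e^{|V|/R}\big)^R\le\Big(1+\frac1{2R}\Big)^R\le2.\qquad∎$$

**Lemma 3.** Let $(g_s)_{s\in S}$ be independent random functions. Consider at most $2^\Lambda$ statistics $Z$, each satisfying $\mathbb E\,2^{Z(g_s)}\le2^b$ for every $s$. With probability at least $1-2^{-n}$, all of them satisfy
$$\sum_{s\in S}Z(g_s)\le b|S|+\Lambda+n.$$

*Proof.* Apply Markov's inequality to $2^{\sum_sZ(g_s)}$ and take a union bound. ∎

## 3. One more message can halve the cost: proof of Theorem 1

### The source

Put $q=\lfloor m/2\rfloor$ and $D=n^5$. An element of $X$ consists of $q+1$ tables, each with $D$ entries of $3n$ bits.

Let $J$ be the power of two with $n\le J<2n$. A *codeword* is a header of $\log J$ bits specifying a number $j\in\{0,\dots,J-1\}$, followed by $j$ further bits. Every entry begins with exactly one codeword.

The reference protocol $\Pi$ is as follows.

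- In round $i=1,\dots,q$, Bob names an entry of table $i$. Alice sends the codeword that begins this entry, truncated if necessary so that her total so far is at most $n$ bits.
- In round $q+1$, Bob names an entry of the last table. If Alice has so far sent $n-r$ bits, she sends the first $r+2$ bits of this entry.
- If $m$ is even, the entry in round 1 is always the first one, and Bob does not transmit it.

Let $\mathcal A$ consist of all sets $A$ for which some strategy of Bob in $\Pi$ gives distinct transcripts to all elements of $A$. The protocol has at most $m+1$ messages, so
$$C_{m+1}\le n+2+(q+1)\lceil\log D\rceil .$$

Under any strategy, each of Alice's $n+2$ bits is a previously unread bit of $x$. Consequently $\mathcal A$ contains sets of size $2^{n+2}$, so $C_\infty\ge n$. Also, Alice's first $n$ bits partition $X$ into $2^n$ *cells* of equal size.

Suppose that an $m$-message protocol $P$ has cost $C\le2n-2m\log n$. We construct a set in $\mathcal A$ on which it fails.

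### Thick and thin leaves

View $P$ as a tree whose edges are whole messages. An $m$-th message sent by Bob is useless and can be deleted. After padding with empty messages, every path consists of $q$ exchanges of the form "Bob, then Alice", preceded by one message of Alice if $m$ is odd. There are at most $2^C$ leaves.

Let $X_v$ be the set of inputs consistent with Alice's messages on the path to a node $v$. Call a leaf $\ell$ *thick* if $|X_\ell|\ge16n2^{-n}|X|$, and *thin* otherwise. We will put two elements in every thick leaf by random sampling. In the thin leaves that matter, we will plant pairs directly.

For nonempty $F\subseteq X_v$, define the weight
$$w(v,F)=\sum_{\ell\text{ thin, at or below }v}\frac{|F\cap X_\ell|}{|F|}.$$
Then $w(\text{root},X)\le16n2^{C-n}$. At a node of Bob, the weight is the sum of the children's weights. If $F$ is partitioned, its weight is the average of the weights of the parts, weighted by size.

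We choose Alice's messages in $P$ by two rules.

**Finish.** If $w(v,F)<1$, some $x\in F$ belongs to no thin leaf at or below $v$. From $v$ onward, Alice answers as $x$ would. Whatever Bob does, the resulting leaf is thick.

**Reply.** At a node $v$ of Alice, choose a child $v'$ such that $F'=F\cap X_{v'}$ satisfies
$$|F'|\ge2^{-C-1}|F|,\qquad w(v',F')\le2w(v,F).$$
Such a child exists, because the children violating each condition carry less than half of $F$.

### Constructing a strategy for Bob in $\Pi$

After $i$ exchanges we maintain one *state* $(v,F,\tau)$ for each node $v$ of $P$ that Bob can reach against our choices without Finish having been applied. Here $\tau$ is a transcript of $i$ rounds of $\Pi$, and different states have different $\tau$. The set $F\subseteq X_v$ is consistent with $\tau$, and $w(v,F)\ge1$.

Writing $\beta$ for the number of Alice's bits in $\tau$, we require
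$$\delta(F)\le4n(i+1),\qquad \beta+\log w(v,F)\le C-n+\log n+5+i(2\log n+9).\tag{1}$$
By the assumption on $C$, the last expression is at most $n$ for all $i\le q$.

To start, take $F=X$ at the root and apply Reply if $m$ is odd. If the resulting weight is below 1, apply Finish. Otherwise we have a state satisfying (1) with $i=0$.

Now take a state with $i<q$. Since $\delta(F)\le4n^2$, Lemma 1 gives an entry of table $i+1$ that is within $1/(8J)$ of uniform on $F$. Bob's strategy names this entry after $\tau$. When $m$ is even and $i=0$, we have $F=X$, so the first entry works.

Write $w=w(v,F)$, and $w_s=w(s,F)$ for each child $s$ of $v$. Apply Finish to the children with $w_s<1$. To each other child assign the length
$$j_s=\lceil\log(4w/w_s)\rceil .$$
We have $\beta+\log J+j_s\le\beta+\log w+\log J+3\le n$, by (1) and $i<q$. So codewords with header $j_s$ exist and are not truncated. Since $\sum_s w_s=w$, at most $2^j/4$ children are assigned any given length $j$.

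We next give these children distinct codewords, the codeword of $s$ having header $j_s$. Let $F_s$ be the part of $F$ on which the named entry begins with the codeword of $s$. We require
$$|F_s|\ge\frac{2^{-j_s}}{8J}|F|,\qquad w(s,F_s)\le8Jw_s.\tag{2}$$

Choose the codewords one at a time. Under the uniform distribution on $F$, the codewords with header $j_s$ have total probability at least $7/(8J)$. Among them:

- those already used have probability at most $1/(4J)+1/(8J)$;
- those violating the first condition of (2) have probability at most $1/(8J)$;
- those violating the second have probability at most $1/(8J)$, by Markov's inequality.

These add up to $5/(8J)$, so a suitable codeword remains.

Extend $\tau$ by this round and apply Reply to $(s,F_s)$. If the new weight is below 1, apply Finish. Otherwise we have a new state. Its value of $\delta$ has grown by at most $(n+3)+(C+1)\le4n$. The quantity $\beta+\log w$ has grown by at most
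$$\log J+j_s+\log(16Jw_s/w)\le2\log J+7\le2\log n+9.$$
Thus (1) is preserved.

After $q$ exchanges, the nodes of the remaining states are leaves. For each such state, let Bob name an entry of the last table that is within $1/4$ of uniform on $F$. Define his strategy arbitrarily on all other transcripts.

### The set on which $P$ fails

Form $A_0$ by choosing one uniform point independently from each of the $2^n$ cells of this strategy. For a thick leaf $\ell$, the number $|A_0\cap X_\ell|$ is a sum of independent indicators with mean at least $16n$. By the Chernoff bound, it is less than 2 with probability at most $e^{-2n}$. There are at most $2^{2n}$ leaves, so we can fix $A_0$ with at least two points in every thick leaf.

Consider a final state $(\ell,F,\tau)$, and put $r=n-\beta$. The points of $A_0$ consistent with $\tau$ use exactly $2^r$ of the $2^{r+2}$ possible last answers in $\Pi$. The points of $F$ realize at least three quarters of those answers. We can therefore add two points of $F$ whose last answers are distinct and unused.

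Do this for every final state, and call the resulting set $A$. Its elements have distinct transcripts in $\Pi$, so $A\in\mathcal A$.

Run $P$ with Bob holding $A$ and with Alice's messages chosen as above. The run ends at a leaf $\ell$ that is thick or belongs to a final state. In both cases $|A\cap X_\ell|\ge2$. Two elements of $A$ therefore produce the same transcript, contradicting correctness. Hence $C_m>2n-2m\log n$. ∎

## 4. Counting by code length

In Sections 4–6, fix a source and a protocol of cost at most $n$. A transcript records each bit and its sender.

The *level* of $x$ in $A$ is the number of bits Bob sends on input $(x,A)$. For $0\le c\le n$, let $\varphi_c(x)$ be the set of all complete transcripts that occur on some legal input $(x,A')$ and in which Bob sends at most $c$ bits. Alice can compute $\varphi_c(x)$ without knowing $A$. This value determines $\varphi_{c'}(x)$ for every $c'<c$.

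**Lemma 4.** Let $A\in\mathcal A$.

(a) At most $2^{n-c}$ elements of $A$ have level at least $c$.

(b) The map $\varphi_c$ takes at most $2^{3n2^c}$ values on $X$.

(c) If $x\in A$ has level at most $c$, then $\varphi_c(x)\ne\varphi_c(x')$ for every other $x'\in A$.

*Proof.* (a) For fixed $A$, the strings of bits sent by Alice are distinct and form a prefix code. Elements of level at least $c$ have strings of length at most $n-c$. Apply Kraft's inequality.

(b) For fixed $x$, the strings of bits sent by Bob determine the transcripts and form a prefix code. Hence $|\varphi_c(x)|\le2^c$. There are fewer than $2^{3n}$ possible transcripts.

(c) The transcript of $(x,A)$ belongs to $\varphi_c(x)$. If it also occurred on $(x',A')$, then by the rectangle property it would occur on $(x',A)$. Bob could then not distinguish $x$ from $x'$. ∎

The exponents in (a) and (b) cancel. Listing $\varphi_c(x)$ for all elements of level at least $c$ takes only $3n2^n$ bits, whatever $c$ is. We use this to give the inputs short, almost distinct names.

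**Lemma 5.** Let $S$ be the set of binary strings of length at most $n^2$. There are maps $N_s:X\to\{0,1\}^{n^4}$, for $s\in S$, such that every $A\in\mathcal A$ satisfies
$$\sum_{s\in S}\operatorname{loss}(N_s,A)\le n^32^n.$$

*Proof.* For each $s$ and $c$, take an independent uniformly random function $g_{s,c}$ from the values of $\varphi_c$ to $\{0,1\}^{2n^2}$. Put
$$V_c(A)=\{\varphi_c(x):x\in A\text{ has level at least }c\}.$$
For each $c$, Lemma 4 shows that there are at most $2^{3n2^n}$ nonempty sets of this form, each of size at most $2^n$.

Apply Lemma 2(a) and Lemma 3 with $b=2^{2n+1-2n^2}$, so that $b|S|\le1$. We can then fix the functions so that, for all $A$ and $c$,
$$\sum_s\operatorname{loss}(g_{s,c},V_c(A))\le4n2^n.$$
Let $N_s(x)$ be the concatenation of $g_{s,c}(\varphi_c(x))$ for $c=0,\dots,n$, padded to length $n^4$.

In each fibre of $N_s$ on $A$, select an element $x^*$ of maximum level. Let $x$ be another element of that fibre, and let $c$ be its level. Then $\varphi_c(x)$ and $\varphi_c(x^*)$ are distinct members of $V_c(A)$ with the same image under $g_{s,c}$. Moreover, different elements of level $c$ have different values of $\varphi_c$. Therefore
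$$\operatorname{loss}(N_s,A)\le2\sum_c\operatorname{loss}(g_{s,c},V_c(A)).$$
Summing over $s$ gives at most $8n(n+1)2^n\le n^32^n$. ∎

## 5. Incremental binning: proof of Theorem 2

Bob's feedback serves two purposes. Each piece selects the current binning function, and it also extends the seed that defines the next names.

Set
$$a=\lceil n/K\rceil,\qquad k=a+\lceil5\log n\rceil,\qquad M_i=n^22^{(K-i)a}\quad(0\le i\le K).$$

**Binning functions.** For each $i\ge1$ there are functions
$$h_{i,t}:\{0,1\}^{n^4}\to\{0,1\}^{a+3},\qquad t\in\{0,1\}^k,$$
with the following property. For every set $V$ of at most $M_{i-1}$ names, at least two thirds of the $t$ make all fibres of $h_{i,t}$ on $V$ have size at most $M_i/2$.

To see this, choose the functions at random and put $T=M_i/4+a+4$. Apply Lemma 2(b) and Lemma 3 with $\Lambda=n^4M_{i-1}$. For a suitable choice of the functions and every $V$, the average over $t$ of $\operatorname{over}_T(h_{i,t},V)$ is at most $2+M_i/n$. By Markov's inequality, two thirds of the $t$ have all fibres of size at most $T+6+3M_i/n$. This is at most $M_i/2$, because $M_i\ge n^2$.

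**Good seed extensions.** Given $A$, define
$$E(p)=\sum_{s\in S:\ p\text{ is a prefix of }s}\operatorname{loss}(N_s,A).$$
Call $t\in\{0,1\}^k$ *good for* $p$ if $E(pt)\le2^{1-k}E(p)$. Since $\sum_tE(pt)\le E(p)$, at least half of the $t$ are good.

Bob will choose strings $s_0,\dots,s_K\in\{0,1\}^k$, each good for the concatenation of its predecessors. Write $p_i=s_0\cdots s_{i-1}$. For $1\le i\le K$ we have $p_i\in S$ and
$$\operatorname{loss}(N_{p_i},A)\le E(p_i)\le n^32^{\,n-i(k-1)}<2^{(K-i)a}.\tag{3}$$

**The protocol.** Let $Y_i$ be the set of elements of $A$ consistent with Alice's first $i$ messages. We maintain $|Y_i|\le M_i$, which holds for $Y_0=A$. Bob first chooses $s_0$. For $i=1,\dots,K$:

1. Bob chooses $s_i$ that is good for $p_i$ and for which all fibres of $h_{i,s_i}$ on $N_{p_i}(Y_{i-1})$ have size at most $M_i/2$. This is possible because $1/2+2/3>1$. He sends $s_i$, preceded by $s_0$ if $i=1$.
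2. Alice sends $h_{i,s_i}(N_{p_i}(x))$.

The surviving candidates have at most $M_i/2$ different names. By (3),
$$|Y_i|\le M_i/2+\operatorname{loss}(N_{p_i},A)\le M_i.$$

After stage $K$, at most $n^2$ candidates remain, and (3) shows that $N_{p_K}$ is injective on $A$. Regard the names as binary polynomials of degree less than $n^4$. In the field of order $2^{\lceil8\log n\rceil}$, some point gives distinct values to all remaining candidates, since their pairwise differences have fewer than $n^8$ roots in total. Bob sends such a point, and Alice returns her value there.

There are $2K+2$ messages, and the cost is
$$(K+1)k+K(a+3)+O(\log n)=(2+1/K)n+O(K\log n).\qquad∎$$

## 6. Two messages: proof of Theorem 3

Increasing $n$ by at most 2, assume that $3$ divides $n$. Put $u=2n/3$ and $\sigma=n+\lceil5\log n\rceil$.

For $s\in\{0,1\}^\sigma$ and $0\le c<u$, let $f_{s,c}$ be independent uniformly random functions from the values of $\varphi_c$ to $\{0,1\}^2$. Define a bin index of $2u$ bits, with one symbol per level:
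$$G_s(x)=\big(f_{s,c}(\varphi_c(x))\big)_{0\le c<u}.$$

**Lemma 6.** The functions can be fixed so that, for every $A\in\mathcal A$, at least half of the $G_s$ have at most $L=n^{O(1)}2^u$ colliding pairs in $A$.

*Proof.* **Step 1: few elements collide.** Order $A$ by decreasing level. An element of level $c<u$ has at most $2^{n-c}$ predecessors. By Lemma 4(c), its last $u-c$ symbols are uniform and independent of their bin indices. So it repeats an earlier index with conditional probability at most $2^{n-c}4^{c-u}$.

These bounds sum to at most $2^{2n-2u}=2^u$ on each level $c<u$. There are at most $2^{n-u}$ elements of higher level. Lemma 2(a) therefore gives
$$\mathbb E\,2^{\operatorname{loss}(G_s,A)}\le2^{2n2^u}.$$

This statistic depends on $A$ only through the multiset of values $\varphi_u(x)$, $x\in A$. There are at most $2^{4n2^{n+u}}$ such multisets. By Lemma 3, except with probability $2^{-n}$, every $A$ satisfies
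$$\operatorname{avg}_s\operatorname{loss}(G_s,A)\le3n2^u.\tag{4}$$

**Step 2: fewer elements lie in large bins.** Let $A_c$ be the set of elements of level exactly $c$. For $0\le j\le n/3$, put $T_j=4n2^j$. We claim that, for each $c$ and $j$, except with probability $2^{-n}$, every $A$ satisfies
$$\operatorname{avg}_s\operatorname{over}_{T_j}(G_s,A_c)\le2^{u-j+1}.\tag{5}$$

If $c\ge n/3+j$, this follows from $|A_c|\le2^{n-c}\le 2^{u-j}$. Otherwise, put $r=\lfloor(n-c-j)/2\rfloor$. Then $0\le r\le u-j$ and $c+r\le u$.

The symbols at levels $c,\dots,c+r-1$ map $A_c$ independently and uniformly to $4^r$ values, with mean load at most $2^{j+1}$. So Lemma 2(b) applies to this coarser map with threshold $T_j$. Its overflow depends on $A$ only through the set $\varphi_{c+r}(A_c)$, which has at most $2^{3n2^{n+r}}$ nonempty possibilities. Lemma 3 bounds the average overflow by
$$1+(3n2^{n+r}+n)2^{-\sigma}\le2^{r+1}.$$
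Refining the map to $G_s$ gives (5).

**Step 3: counting pairs.** There are at most $n^2$ assertions (4) and (5), so we can fix functions satisfying all of them. For a given $A$, Markov's inequality shows that for at least half of the seeds, each statistic is at most $2n^2$ times its stated average bound. Fix such a seed.

Let $\nu_{b,c}$ be the number of elements of $A_c$ in bin $b$. By Cauchy–Schwarz, the number of colliding pairs is at most $(n+1)\sum_c\sum_b\nu_{b,c}^2$, where $b$ ranges over the bins containing at least two elements of $A$. For each $c$, split the terms $\nu=\nu_{b,c}$ into three kinds.

- Terms with $\nu\le2T_0$ contribute at most $64n^2\operatorname{loss}(G_s,A)$.
- If $2T_j<\nu\le2T_{j+1}$ with $j<n/3$, then $\nu^2\le8T_j(\nu-T_j)$. For each $j$, these terms contribute at most $8T_j\operatorname{over}_{T_j}(G_s,A_c)$.
- Terms with $\nu>2T_{n/3}$ contribute at most $4\operatorname{over}_{T_{n/3}}(G_s,A_c)^2$.

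Each of these contributions is at most $n^{O(1)}2^u$. For the last one, use $2(u-n/3)=u$. Summing over $j$ and $c$ proves the lemma. ∎

By Lemma 5, $N_s$ is injective on $A$ for all but an $n^{-2}$ fraction of $s\in\{0,1\}^\sigma$. So Bob can choose $s$ such that $N_s$ is injective on $A$ and $G_s$ has at most $L$ colliding pairs. We may take $L$ to be an integer.

A random function from names to $\{1,\dots,2L\}$ separates any given $L$ pairs of distinct names with probability at least $1/2$. There are at most $2^{2n^4L}$ lists of such pairs. By a union bound, there is a family $(h_t)$ of $2n^4L+1$ functions that contains a separating function for every list.

Bob sends $s$, together with a $t$ that separates the names of all pairs colliding under $G_s$. Alice sends $G_s(x)$ and $h_t(N_s(x))$, which determine $x$ within $A$. The cost is
$$(n+u)+(2u+u)+O(\log n)=\tfrac{11}3n+O(\log n).\qquad∎$$

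## 7. Three messages: proof of Theorem 4

### The source

An element of $X$ consists of:

- a *label table* with $n^3$ entries from an alphabet of size $n^3$;
- for each $t=0,\dots,n-1$, a *table $t$* with $D_t=n^32^t$ entries of $n-t$ bits.

A *block* is a subset of $X$ on which some single entry of some table $t$ is injective. A set belongs to $\mathcal A$ if the values of some label entry partition it into blocks.

With four messages, Bob names the label entry and Alice sends its value. Bob then names the injective entry for that block, using $t+O(\log n)$ bits, and Alice sends its $n-t$ bits. Thus $C_4\le n+O(\log n)$. Since $\mathcal A$ contains sets of size $2^n$, we also have $C_\infty\ge n$.

Say that a set *kills* a function if the function is not injective on it.

**Lemma 7.** Let $t\le n/2$, and let $U\subseteq X$ satisfy $\delta(U)\le D_t/2$. There is a random block $B\subseteq U$ with the following property. If a function $h$ maps all but a $2^{-n}$ fraction of $U$ into a set $Q$ of at most $2^{2n-2t-20}$ values, then $B$ kills $h$ with probability at least $1/4$.

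*Proof.* Take $M=2^{n-t-8}$ independent uniform samples from $U$. Call an entry of table $t$ *private* to a sample if no other sample has the same value there. Choose an entry uniformly, and let $B$ consist of the samples to which it is private. This is a block.

Fix all samples but one. If the remaining sample were uniform on $X$, its entries would independently fail to be private with probability at most $2^{-8}$ each. The probability that at least a quarter fail would then be at most $2^{D_t}2^{-2D_t}$. For a sample from $U$, that probability is therefore at most $2^{-D_t/2}$. So, with probability at least $9/10$, every sample has at least three quarters of its entries private.

With probability at least $9/10$, all samples are mapped into $Q$. Conditioned on this, their images are independent and identically distributed on at most $M^2/16$ values. By Maclaurin's inequality, the probability that they are all distinct is largest for the uniform distribution. It is thus at most $\exp(-M(M-1)/(2|Q|))\le e^{-4}$.

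Hence, with probability at least $1/2$, two samples have the same image and each has three quarters of its entries private. The chosen entry is then private to both with probability at least $1/2$. In that case they are distinct elements of $B$. ∎

**Lemma 8.** Let $C\le7n/2-23$, let $0\le\sigma\le C$ be an integer, and let $\delta(U)\le5n$. Let $H$ be a family of at most $2^\sigma$ functions on $U$, each taking at most $R=2^{C-\sigma}$ values. Then some block in $U$ kills at least $1/16$ of $H$.

*Proof.* **Case $\sigma<n$.** The functions in $H$ jointly take at most $2^{4n2^{n-1}}$ values. Table $n-1$ takes at least $2^{D_{n-1}-5n}$ values on $U$, which is more. So two points differ in that table and agree under all of $H$. They form the required block.

**Case $\sigma>3n/2$.** Here $R\le2^{2n-20}$. Apply Lemma 7 with $t=0$ and take expectations.

**Case $\sigma=n+t$ with $0\le t\le n/2$.** By Lemma 1, some entry of table 0 has $2^{n-1}$ values $z$ whose fibres $U_z\subseteq U$ satisfy $\delta(U_z)\le7n$.

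We shrink these sets greedily. Call a value *popular* for $(h,z)$ if $h$ takes it on at least a $2^{-4n}$ fraction of the current set $U_z$. Call $z$ *available* if it has been used fewer than $2^{t+3}$ times. Repeat the following step for as long as possible:

> Find an unmarked $h\in H$ and distinct available $z,z'$ with a common popular value $b$. Intersect both $U_z$ and $U_{z'}$ with $h^{-1}(b)$, count one use of each, and mark $h$.

There are at most $2^{n+t+1}$ uses in total, so at least $2^{n-2}$ indices remain available. Every set satisfies
$$\delta(U_z)\le7n+4n2^{t+3}\le D_t/2.$$

Choosing one point from each final $U_z$ gives a block that kills every marked function. So we are done if at least half of $H$ is marked.

Otherwise, consider the unmarked functions. For each of them, the sets of popular values at different available indices are disjoint. Hence some available $z$ has, on average over the unmarked functions, at most $R2^{2-n}$ popular values. For at least a quarter of $H$, the number of popular values at this $z$ is then at most
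$$R2^{3-n}\le2^{3n/2-t-20}\le2^{2n-2t-20}.$$
For each function, the unpopular values cover at most a fraction $R2^{-4n}\le2^{-n}$ of $U_z$. Lemma 7, applied to $U_z$, gives a random block that kills at least $1/16$ of $H$ in expectation. ∎

### Completing the proof

Suppose that a three-message protocol has cost $C\le7n/2-23$. As in Section 3, we may assume that the order is Alice, Bob, Alice.

Let $F$ be the largest fibre of Alice's first message, so that $\delta(F)\le4n$. After that message, Bob's messages of length $\sigma$ select reply functions from a family $H_\sigma$ of size at most $2^\sigma$. Each of these functions takes at most $2^{C-\sigma}$ values. By correctness, no set $A\in\mathcal A$ with $A\subseteq F$ kills every function in $\bigcup_\sigma H_\sigma$.

By Lemma 1, some label entry has at least $n^3/2$ fibres $U\subseteq F$ with $\delta(U)\le5n$. Apply Lemma 8 repeatedly to the functions of $H_\sigma$ not yet killed, using a new fibre each time. Each family is exhausted after $O(n)$ blocks. There are $O(n)$ families, so $O(n^2)\le n^3/2$ fibres suffice.

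The union of these blocks belongs to $\mathcal A$, lies in $F$, and kills every reply function. This contradiction shows that $C_3>7n/2-23$. ∎

## 8. What remains open

Theorems 1 and 2 settle whether a fixed number of messages can be asymptotically optimal, and they determine $\lim_m\rho_m=2$. We have not determined any individual $\rho_m$ exactly. In particular, $\rho_2$ lies between $7/2$ and $11/3$, and we do not know whether the term $1/K$ in Theorem 2 is necessary. The protocols of Theorems 2 and 3 are obtained probabilistically, and we make no claim about their running time.
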